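\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Eu}{Eu}

\title[Centers of Brauer algebras]{Centers of Brauer and walled Brauer algebras as cohomology rings of varieties of submodules}
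\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a projective variety with a torus action, independent of $\delta$, such that the center of the walled Brauer algebra $B_{r,s}(\delta)$ is, for every $\delta$, the cohomology ring of one of its fixed point loci. This answers a question of Sartori and Stroppel. The variety parametrizes submodules of the direct sum of $\C[[x,y]]$ and its dual, and generalizes the punctual Hilbert scheme. The theorem holds at every cyclotomic level and over every field for which the two underlying Hecke algebras are semisimple. A variety of Lagrangian submodules computes the center of the Brauer algebra in the same way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be a field and $\delta\in\kk$. The \emph{Brauer algebra} $B_n(\delta)$ and the \emph{walled Brauer algebra} $B_{r,s}(\delta)$ play the role of the symmetric group for tensor spaces of orthosymplectic supergroups and for mixed tensor spaces of general linear supergroups. For integral $\delta$ they are usually not semisimple, and over $\C$ they are then governed by generalized Khovanov arc algebras \cite{BS12,ES}.

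Centers in Lie theory are often cohomology rings. For blocks of parabolic category $\mathcal O$ in type A one finds Springer fibres \cite{B08b,St}. For symmetric groups and cyclotomic Hecke algebras one finds Hilbert schemes and quiver varieties \cite{LS,V,SVV,HMSW}. Sartori and Stroppel \cite{SS} constructed central elements of $B_{r,s}(\delta)$, conjectured that they generate the center, and asked for a variety whose cohomology is this center. In characteristic zero the conjecture was proved for semisimple algebras in \cite{JK}, and recently in general by Hirota \cite{Hi}. In this paper we answer the geometric question.

Let $R=\C[[x,y]]$ and let $E$ be its continuous dual, the injective hull of the residue field. Let $X_{r,s}$ be the variety of submodules $M\subseteq R\oplus E$ with
\[
\dim R/(M\cap R)=r-k,\qquad \dim (M+R)/R=s-k\qquad\text{for some }k\ge0 .
\]
Thus $X_{r,0}$ is the punctual Hilbert scheme. Grade $R\oplus E$ by the additive group of $\kk$, with $x$, $y$, $1\in R$ and the socle of $E$ in degrees $1$, $-1$, $0$ and $-\delta$. The homogeneous submodules form a complex projective variety $X_{r,s}^\delta$. Imposing a Lagrangian condition gives similar varieties $Y_n^\delta\subseteq Y_n$, see Section~\ref{sec:Br}.

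\begin{theorem}
For every $\delta\in\kk$ there are isomorphisms of algebras
\[
Z(B_{r,s}(\delta))\cong H^*(X^\delta_{r,s};\kk),\qquad Z(B_n(\delta))\cong H^*(Y_n^\delta;\kk).
\]
Here $\kk$ has characteristic zero, or characteristic larger than $\max(r,s)$ in the first case and larger than $\max(n,2)$ in the second.
\end{theorem}

This is a special case of Theorems~\ref{thm:main} and~\ref{thm:Br}. The first of these treats cyclotomic walled Brauer algebras of every level. Both theorems also describe the generic center, over a polynomial ring in the parameters, as the reflexive hull of equivariant cohomology. The isomorphisms are explicit: the value of a central element on a generic simple module is the restriction of a class to a torus fixed point. Under them, supersymmetric polynomials in the Jucys--Murphy elements become Chern classes. These need not generate (Remark~\ref{rem:ex}), so the theorem is not a reformulation of the conjecture above. On the other hand, it contains Hirota's theorem.

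The strategy of deforming and comparing in codimension one is familiar from category $\mathcal O$, see for instance \cite{St}. The main difficulty is to show that the center does not grow under specialization. We overcome it by proving that a partial trace is injective on central elements killed by all cups and caps (Lemma~\ref{lem:inj}). Arc algebras are not used, but the bumps of Section~\ref{sec:bumps} are the cups of \cite{BS12,ES} in different notation. Varieties of submodules of injective modules were used to describe quiver varieties by Lusztig and by Savage and Tingley \cite{ST}. For acyclic quivers, sums of a projective and an injective module appear in \cite{CFR}. If the underlying Hecke algebras are not semisimple, we determine only the generic center and make no claim about the specialized one.

\medskip
{\bf Conventions.} Varieties are complex, and cohomology has integral coefficients unless stated otherwise. We identify the boxes of a partition with monomials $x^ay^b$, rows running in the $x$-direction. We write $[\,\cdot\,]$ for the indicator of a condition.

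\section{The cyclotomic walled Brauer category}\label{sec:alg}

Fix a level $\ell\ge1$. Let $P=\Z[m_1,\dots,m_\ell,m_1',\dots,m_\ell']$, with fraction field $F$, and put $f(u)=\prod_i(u-m_i)$ and $f'(u)=\prod_j(u-m'_j)$. Over a domain $A$ which is a $P$-algebra we consider the category $\mathcal{OB}^{f,f'}$ of \cite[Remark 1.6]{BCNR}. Its objects are words in $\up,\down$. Its morphisms are linear combinations of oriented Brauer diagrams with dots $\xi$, which slide freely around cups and caps. We recall the following facts.
\begin{itemize}
\item The crossing $s$ of $\up\up$ satisfies $1\otimes\xi=s(\xi\otimes1)s+s$. Moving a dot through a crossing of $\up$ with $\down$ produces a correction term consisting of a cup and a cap.
\item On the leftmost strand $f(\xi)=0$ or $f'(\xi)=0$, according to its orientation.
\item The normally ordered diagrams without bubbles and with fewer than $\ell$ dots on each strand form bases of the morphism spaces \cite[Theorem 1.5]{BCNR}.
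\end{itemize}
Set $B_{r,s}(A)=\End(\up^r\down^s)$. For $\ell=1$ this is the walled Brauer algebra with $\delta=m_1-m_1'$. For $\ell=2$ it includes the cyclotomic algebras of \cite{SS}. Words with the same numbers of $\up$'s and $\down$'s are isomorphic.

For a word $w$ let $\xi_k$ be the dot on the $k$th strand, and set
\[
C(u)=\prod_{w_k=\up}(u-\xi_k)\prod_{w_k=\down}(u-\xi_k)^{-1},\qquad
O(u)=\frac{f'(u)}{f(u)}\,\frac{C(u)^2}{C(u-1)\,C(u+1)} .
\]
The coefficients of $C(u)$ in $u^{-1}$ commute with dots, crossings, cups and caps, hence with all morphisms. Let $\tr$ be the partial trace which closes the last strand. The bubble slide relations, \cite[Section 3]{BSW} and \cite[Remark 1.3]{BCNR}, say that for the last dot $\xi$ of $w\up$ and of $w\down$, respectively,
\begin{equation}\label{eq:bubble}
\tr (u-\xi)^{-1}=O(u)-1,\qquad \tr(u-\xi)^{-1}=1-O(u)^{-1}\qquad\text{in }\End(w).
\end{equation}

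Let $\nu=(\lambda,\mu)$ be a pair of $\ell$-multipartitions and $|\nu|=|\lambda|+|\mu|$. The \emph{content} $c$ of the box $x^ay^b$ is $m_i+a-b$ in $\lambda^i$, and $m'_j-a+b$ in $\mu^j$. Put
\[
C_\nu(u)=\prod_\lambda(u-c)\Big/\prod_\mu(u-c).
\]
Let $\Lambda=\Lambda_{r,s}$ be the set of $\nu$ with $(|\lambda|,|\mu|)=(r-k,s-k)$ for some $k\geq0$. Each value of $k$ defines a \emph{layer}, and $\nu$ is \emph{top} if $k=0$.

Let $J\subseteq\End(w)$ be the ideal of morphisms which factor through sums of shorter words. Let $\cH_r$ and $\cH'_s$ be the degenerate cyclotomic Hecke algebras for $f$ and $f'$, normalized so that their dots act by the contents above. The next lemma is known, see \cite{GRS}; we include a proof.

\begin{lemma}\label{lem:generic}
We have $B_{r,s}/J\cong\cH_r\otimes\cH'_s$. Over $F$ the Karoubi envelope of the category is split semisimple, with simple objects $L_\nu$ on which $C(u)$ acts by $C_\nu(u)$. The object $L_\kappa\otimes\up$ is the multiplicity free sum of the $L_\nu$ such that $\nu$ arises from $\kappa$ by adding a box to the first multipartition or removing a box from the second. The last dot acts on this summand by the content of the box. For $\down$ the two multipartitions exchange roles.
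\end{lemma}

\begin{proof}
The relations and the basis give a surjection $\cH_r\otimes\cH_s'\to B_{r,s}/J$. Work over $F$, where the source is split semisimple and the $C_\nu$ are pairwise distinct. By induction on the length, some polynomial in the coefficients of $C(u)$ is $1$ on all shorter words and $0$ modulo $J$. So $J$ is a direct factor. Hence the category is split semisimple, with simple objects labelled by some of the $\nu$.

The branching rule for Hecke algebras, together with adjunction, bounds the multiplicities in $L_\kappa\otimes\up$ and $L_\kappa\otimes\down$ by the asserted ones. The asserted rules define mutually adjoint operators $U,D$ on the span of all $\nu$. They commute, because the two commutators coming from Young's lattice are $\ell$ and $-\ell$. Therefore, with $n=r+s$,
\[
\dim B_{r,s}(F)\le\|U^rD^s\varnothing\|^2=\|U^n\varnothing\|^2=\ell^nn! .
\]
By the basis theorem equality holds, so all the bounds are attained. The eigenvalue of the dot is read off from $C(u)$. Finally, the surjection is injective over $F$, hence over $P$, and it is compatible with base change.
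\end{proof}

Thus $Z(B_{r,s}(F))=F^\Lambda$, with primitive idempotents $e_\nu$. For a prime $\p$ of $P$ put
\[
\sZ_\p=Z(B_{r,s}(P_\p))\subseteq P_\p^\Lambda ,
\]
and let $\sS_\p\subseteq\sZ_\p$ be the subalgebra generated by the coefficients of $C(u)$. On $L_\kappa$, for $\kappa=(\lambda,\mu)$, the product defining $O(u)$ telescopes to
\begin{equation}\label{eq:O}
O_\kappa(u)=\frac{\prod_{\text{removable in }\lambda}(u-c)\ \prod_{\text{addable to }\mu}(u-c)}{\prod_{\text{addable to }\lambda}(u-c)\ \prod_{\text{removable in }\mu}(u-c)} .
\end{equation}

\begin{lemma}\label{lem:res}
For $r,s\geq1$ there is a homomorphism $Z(B_{r,s})\to Z(B_{r-1,s-1})$, compatible with base change, with kernel $K=\{z\in Z(B_{r,s}): zJ=0\}$. Over $F$ it forgets the values at the top $\nu$.
\end{lemma}

\begin{proof}
Unless $r=s=1$, a cup and a neighbouring cap exhibit $\up^{r-1}\down^{s-1}$ as a retract of $\up^r\down^s$. The corresponding idempotent generates $J$, and we restrict to this retract. If $r=s=1$, a central $z$ commutes with $\mathrm{cup}\circ\mathrm{cap}$. By the basis theorem, $z\circ\mathrm{cup}$ is then a scalar multiple of the cup, and we send $z$ to this scalar.
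\end{proof}

If $rs=0$ then $J=0$, and we put $K=Z(B_{r,s})$.

\begin{definition}
A homomorphism $P\to\kk$ to a field, or its kernel $\p$, is \emph{separated} if the following hold: $\operatorname{char}\kk$ is zero or larger than $\max(r,s)$; and for $i\ne j$, the difference $m_i-m_j$ is not the image of an integer $d$ with $|d|<r$, and $m'_i-m'_j$ is not the image of an integer $d$ with $|d|<s$.
\end{definition}

This is the criterion for $\cH_r$ and $\cH'_s$ to be semisimple over $\kk$. Over $P_\p$ they are then products of matrix algebras with the generic branching rule, and distinct removable boxes have distinct contents in $\kk$, see \cite[Section 6]{AMR}. We write $\varepsilon_\nu$ for the block idempotents of $B_{r,s}/J$. Comparing the ranges of the contents gives:
\begin{itemize}
\item[(Sep)] If $|\lambda|\leq r$, and a box of $\lambda$ has the same content in $\kk$ as an addable box of $\lambda$, then the two lie on the same diagonal of the same component. The same holds for $\mu$ with $|\mu|\le s$.
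\end{itemize}

\section{Varieties of submodules}\label{sec:geom}

The module $E$ has the basis $(x^ay^b)^*$, and $x$ and $y$ lower the exponents. For a submodule $M\subseteq R^\ell\oplus E^\ell$ put $I=M\cap R^\ell$, and let $N$ be the projection of $M$ to $E^\ell$. Then $M$ is the graph of a homomorphism $N\to R^\ell/I$.

\begin{definition}
Let $X=X_{r,s}$ be the set of submodules $M$ with $\dim R^\ell/I=r-k$ and $\dim N=s-k$ for some $k\ge0$.
\end{definition}

These $M$ are subspaces of constant dimension in a fixed finite dimensional subquotient of $R^\ell\oplus E^\ell$. They are cut out by a Schubert condition and by stability under $x$ and $y$. So $X_{r,s}$ is a projective variety, and $X_{r-1,s-1}$ is closed in it.

Let $T$ be the torus with basis of characters $\hbar,m_i,m'_j$. It acts on $x^ay^b$ in the $i$th copy of $R$ with weight $m_i+(a-b)\hbar$, and on $(x^ay^b)^*$ in the $j$th copy of $E$ with weight $m'_j-(a-b)\hbar$. Each weight space is uniserial under $xy$. Hence the $T$-fixed points of $X$ are the monomial submodules $I_\lambda\oplus N_\mu$, for $(\lambda,\mu)\in\Lambda$.

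Setting $\hbar=1$ defines $H_T^*(\mathrm{pt})\to P$. Put
\[
\sH=H^*_T(X)\otimes_{H_T^*(\mathrm{pt})}P ,
\]
and let $\bar\sH$ be its image in $P^\Lambda$ under restriction to the fixed points. The Chern polynomial of the virtual bundle $[R^\ell]-[M]$ restricts to $C_\nu(u)$ at $\nu$. Therefore $\sS_\p\subseteq\bar\sH_\p$.

Given $P\to\kk$ with kernel $\p$, let $\Gamma\subseteq T$ be the common kernel of the characters which vanish in $\kk$, and put $X^\p=X^\Gamma$. This is the variety of submodules which are homogeneous for the $\kk$-grading by contents. Every point outside $X^\p$ has a stabilizer on which some character not in $\p$ is trivial. The localization theorem \cite[III.3]{tD} therefore gives
\begin{equation}\label{eq:loc}
\sH_\p\cong H^*_T(X^\p)\otimes_{H_T^*(\mathrm{pt})} P_\p .
\end{equation}
Let $A_\nu\subseteq\Hom_R(N_\mu,R^\ell/I_\lambda)$ be the subspace of maps of degree zero for this grading. Its weights are of the form $m_i-m_j'+d\hbar$, so its Euler class $\Eu(A_\nu)\in P$ is nonzero.

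\begin{proposition}\label{prop:cells}
Suppose $\p$ is separated. Then $X^\p$ is paved by the affine spaces $A_\nu$. The module $\sH_\p$ embeds in $P_\p^\Lambda$, and it has a basis $(\theta_\nu)$ with
\[
\theta_\nu(\nu)=\Eu(A_\nu),\qquad \theta_\nu(\kappa)=0\quad\text{for }\kappa\ne\nu,\ |\kappa|\le|\nu| .
\]
Moreover $\sH_\p\otimes\kk\cong H^*(X^\p;\kk)$ as algebras.
\end{proposition}

\begin{proof}
Let $I\subseteq R^\ell$ be homogeneous of colength at most $r$. Let $I_\lambda$ be its initial submodule for a monomial order in which terms of lower total degree come first. For each addable box $g$ of $\lambda$, the module $I$ contains $g$ plus a combination of boxes of $\lambda$ which come after $g$ and have the same content in $\kk$. By (Sep), any box of that content divides $g$, so it comes before $g$. Hence $g\in I$, and $I=I_\lambda$. The same argument applies to the annihilator of $N$.

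Thus $X_{r,s}^\p\setminus X^\p_{r-1,s-1}$ is the topological disjoint union of the $A_\nu$ with $\nu$ top. The relative equivariant cohomology is free on their Thom classes. Since everything lies in even degrees, induction and \eqref{eq:loc} produce the basis. The torus $T/\Gamma$ acts on $X^\p$ and preserves the paving, and all its characters vanish in $\kk$. Hence
\[
\sH_\p\otimes\kk\cong H^*_{T/\Gamma}(X^\p)\otimes_{H^*_{T/\Gamma}(\mathrm{pt})}\kk\cong H^*(X^\p;\kk).\qedhere
\]
\end{proof}

\section{Profiles and bumps}\label{sec:bumps}

In this section $\lambda$ and $\mu$ are single partitions. Fix $t_\lambda,t_\mu\in\frac12\Z$ with integral difference. The \emph{position} of $x^ay^b$ is $t_\lambda+a-b$ in $\lambda$, and $t_\mu-a+b$ in $\mu$. Let $\lambda(t)$ and $\mu(t)$ count the boxes at position $t\in t_\lambda+\Z$. Define the profiles
\[
\omega_\lambda(t)=|t-t_\lambda|+2\lambda(t),\qquad\omega_\mu(t)=|t-t_\mu|+2\mu(t),\qquad g=\tfrac12(\omega_\lambda+\omega_\mu).
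\]
The first two have slopes $\pm1$. Their peaks are the positions of removable boxes, and their valleys are the positions of addable boxes.

An \emph{edge} joins two consecutive positions and is named by its midpoint. It is \emph{up}, \emph{flat} or \emph{down} according to the slope $1$, $0$ or $-1$ of $g$. Edges far to the left are down, and edges far to the right are up.

A \emph{bump} of level $\gamma$ is an interval $[t_1,t_2]$ with $t_2\ge t_1+2$ and $g(t_1)=g(t_2)=\gamma$, such that $g>\gamma$ in its interior. Let $h=h(\lambda,\mu)$ be the number of bumps. This is the number of matched pairs when up and down edges are read as opening and closing brackets. If $g$ attains its minimum at $t_0$, then
\begin{equation}\label{eq:h}
h=\#\{\text{up edges left of }t_0\}+\#\{\text{down edges right of }t_0\}.
\end{equation}

\begin{lemma}\label{lem:hom}
Each bump defines a position preserving homomorphism $N_\mu\to R/I_\lambda$, and these $h$ maps are linearly independent. Both partitions have a box at every interior position of a bump.
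\end{lemma}

\begin{proof}
Let the bump have level $\gamma$. Plot the box $x^ay^b$ at $(t,\eta)$, where $t$ is its position, with $\eta=a+b$ for $\lambda$ and $\eta=2\gamma-2-a-b$ for $\mu$. Both families lie in the same checkerboard lattice. On both modules, $x$ and $y$ act by the steps $(1,1)$ and $(-1,1)$. Let $D$ be the set of lattice points with
\[
t_1<t<t_2,\qquad 2\gamma-\omega_\mu(t)\le\eta\le\omega_\lambda(t)-2 .
\]
It has $g(t)-\gamma$ points at position $t$.

At $t_1$ and $t_2$ we have $2\gamma-\omega_\mu(t)=\omega_\lambda(t)\ge|t-t_\lambda|$. Since the slopes are $\pm1$, the inequality $2\gamma-\omega_\mu(t)\ge|t-t_\lambda|$ persists in between. So $D\subseteq\lambda$, and symmetrically $D\subseteq\mu$.

Suppose a step leads from $D$ to a box of $\lambda$, or from a box of $\mu$ to $D$. Then that box again satisfies the two inequalities for $\eta$. Hence $g>\gamma$ at its position, and it lies in $D$. Therefore the map which is the identity on $D$ and zero on the other boxes of $\mu$ is $R$-linear. Different bumps involve disjoint sets of pairs of boxes.
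\end{proof}

\begin{lemma}\label{lem:descent}
Suppose $h>0$. Then there is an interior position $t$ of a bump at which one of the partitions has a removable box and the other has no addable box. Removing this box lowers $h$ by one if the other partition has a removable box at $t$, and leaves $h$ unchanged otherwise.
\end{lemma}

\begin{proof}
Take a down edge whose nearest non-flat edge on the left is up, and let $t$ be its left end. To the right of $t$ both profiles fall, so neither has a valley at $t$. To the left of $t$ at least one rises, so it has a peak at $t$. Removing that box changes the two edges at $t$ from (up, down) to (flat, flat) if both profiles have a peak. Otherwise it changes them from (flat, down) to (down, flat).
\end{proof}

\section{The isomorphism theorem}

\begin{theorem}\label{thm:main}
Let $r,s\geq0$ and $\ell\ge1$.
\begin{enumerate}
\item[(a)] Inside $P^\Lambda$, the center of $B_{r,s}(P)$ is the reflexive hull $\bigcap_{\operatorname{ht}\q=1}\bar\sH_\q$ of $\bar\sH$.
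\item[(b)] Let $P\to\kk$ be separated, with kernel $\p$. Then $\sZ_\p=\sH_\p$, and specialization gives an isomorphism
\[
Z(B_{r,s}(\kk))\cong H^*(X^\p_{r,s};\kk).
\]
It sends $C(u)$ to the specialized equivariant Chern polynomial of $[R^\ell]-[M]$.
\end{enumerate}
\end{theorem}

Call a height one prime \emph{mixed} if it is generated by $m_j'-m_i-n$ for some $i,j$ and some $n\in\Z$. Mixed primes are separated.

\begin{proof}
Propositions~\ref{prop:unmixed} and~\ref{prop:mixed} below show that $\sZ_\q=\bar\sH_\q$ for every prime $\q$ of height one. The algebra $B_{r,s}(P)$ is free over the factorial ring $P$. So it is the intersection of its localizations at such primes, and the same holds for its center. This proves (a).

For separated $\p$, the module $\sH_\p$ is free by Proposition~\ref{prop:cells}. It is therefore also the intersection of its localizations in height one, and so $\sZ_\p=\sH_\p$.

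Using this equality, Proposition~\ref{prop:fibre} shows that $\dim Z(B_{r,s}(\kk))\le|\Lambda|$. Consider the map $b\mapsto[b,-]$ on $B_{r,s}(P_\p)$. Its generic kernel has dimension $|\Lambda|$, so its rank does not drop modulo $\p$. Hence its kernel commutes with base change, that is, $Z(B_{r,s}(\kk))=\sZ_\p\otimes\kk$. Now apply the last assertion of Proposition~\ref{prop:cells}.
\end{proof}

\begin{remark}
For separated $\p$ and top $\nu$, the theorem shows that the exact denominator of the idempotent $e_\nu$ over $P_\p$ is the Euler class of $\Hom_R(N_\mu,R^\ell/I_\lambda)$.

If $\ell=1$ and $\operatorname{char}\kk=0$, we may extend $\kk$ and shift all dots to make $m_1$ transcendental over $\mathbb Q(\delta)$. Then $\p$ has height at most one, and $\sZ_\p=\sS_\p$ by the two propositions just used. This recovers the generation theorem of \cite{Hi}.
\end{remark}

\begin{remark}\label{rem:ex}
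Let $\ell=1$. The variety $X_{1,1}$ is $\mathbb P^1$. It is pointwise fixed for $\delta=0$ and has two fixed points otherwise, in accordance with $B_{1,1}(\delta)=\kk[e]/(e^2-\delta e)$.

Now let $\operatorname{char}\kk=5$, $m_1=m_1'=0$ and $(r,s)=(4,2)$. The top labels $((4),(1^2))$ and $((1^4),(2))$ both have $C_\nu(u)=(u-2)(u-3)$ over $\kk$. In both cases $A_\nu=0$, since the degree of the socle of $R/I_\lambda$ does not occur in $N_\mu$. So these are two isolated points of $X^\p$. The central idempotents separating them are not polynomials in the coefficients of $C(u)$.
\end{remark}

\section{The center of the Brauer algebra}\label{sec:Br}

In this section and in Section~\ref{sec:proofBr} we put $P=\Z[\frac12][\delta]$ and $m=(\delta-1)/2$. Let $\Lambda$ be the set of partitions of $n,n-2,\dots$. The box $x^ay^b$ has content $m+a-b$. The dots are the Jucys--Murphy elements
\[
\xi_k=m+\sum_{j<k}(s_{jk}-e_{jk}),
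\]
where $s_{jk}$ is a transposition and $e_{jk}$ a contraction. The dot $\xi_k$ commutes with $B_{k-1}$, and dots change sign when they slide around a cup or a cap.

We use the following from \cite[Sections 2 and 3]{Naz}. Over $F$ the algebra $B_n$ is split semisimple, with simple modules labelled by $\Lambda$. Branching adds or removes a box, and the last dot acts by its content $c$, or by $-c$, respectively. Hence $C(u)=\prod_k(u-\xi_k)/(u+\xi_k)$ is central. If a top $\lambda$ is obtained from $\kappa$ by adding a box of content $c$, then
\begin{equation}\label{eq:naz}
\tr\bigl(e_\lambda(e_\kappa\otimes1)\bigr)=(2c+1)\prod_{c'\ne c}\frac{c+c'}{c-c'}\;e_\kappa .
\end{equation}
Here $c'$ runs over the contents of the addable boxes of $\kappa$ and the negatives of the contents of its removable boxes.

Equip $R\oplus E$ with the symmetric form given by the duality pairing. Change the sign of the action of $x$ on $E$, so that $x$ is skew-adjoint and $y$ is self-adjoint.

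\begin{definition}
Let $Y_n$ be the variety of submodules $L=L^\perp$ of $R\oplus E$ with $\dim R/(L\cap R)\in\{n,n-2,\dots\}$.
\end{definition}

It is closed in an orthogonal Grassmannian. The torus with characters $\hbar,m$ acts on $x^ay^b$ with weight $m+(a-b)\hbar$, and on its dual with the opposite weight. The fixed points are the $I_\lambda\oplus N_\lambda$ with $\lambda\in\Lambda$. The Chern polynomial of $[R]-[L]$ restricts to the eigenvalues of $C(u)$. Define $\sH,\bar\sH,\sZ_\p,\sS_\p$ and $Y_n^\delta=Y_n^\p$ as before.

\begin{theorem}\label{thm:Br}
The center of $B_n(P)$ is the reflexive hull of $\bar\sH$ in $P^\Lambda$. If $\operatorname{char}\kk$ is zero or larger than $\max(n,2)$, then $\sZ_\p=\sH_\p$ and
\[
Z(B_n(\delta))\cong H^*(Y_n^\delta;\kk)\qquad\text{for every }\delta\in\kk .
\]
\end{theorem}

For example, $Y_2$ consists of two projective lines meeting in a point. Its fixed locus $Y_2^0$ is the disjoint union of a line and a point, and $Z(B_2(0))\cong\kk[e]/(e^2)\times\kk$.

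\section{The proof of Theorem~\ref{thm:main}}\label{sec:proofs}

We return to the notation of Sections~\ref{sec:alg} and~\ref{sec:geom}, and prove the three propositions used above.

\begin{proposition}\label{prop:unmixed}
If $\p$ has height one and is not mixed, then $\sS_\p=\sZ_\p=\bar\sH_\p$.
\end{proposition}

\begin{proof}
Let $\sS'\subseteq P_\p^\Lambda$ consist of the functions which on each layer are given by a polynomial symmetric in the contents of $\lambda$ and in those of $\mu$. Over any commutative ring, the center of a degenerate cyclotomic Hecke algebra is free and consists of the symmetric polynomials in the dots \cite[Theorem 1]{B08a}. Lemmas~\ref{lem:generic} and~\ref{lem:res} therefore give $\sS_\p\subseteq\sZ_\p\subseteq\sS'$.

Modulo $\p$, no degree of $R^\ell$ occurs in $E^\ell$. So $X^\p$ is the $\Gamma$-fixed locus in the disjoint union of the varieties $Q_{r-k}\times Q_{s-k}$. Here $Q_a$ is the punctual Quot scheme of length $a$ quotients of $R^\ell$, and the second factor is identified with the variety of submodules of $E^\ell$ by duality. The inclusion of $Q_a$ in the moduli space of framed sheaves on $\mathbb P^2$ is a homotopy equivalence, and the cohomology is free and even \cite[Section 3]{NY}. It is generated over $\Z$ by the Chern classes of the tautological bundle \cite{MN}. By Nakayama's lemma the same holds equivariantly. Applying \eqref{eq:loc} to both spaces gives $\bar\sH_\p=\sS'$.

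It remains to prove $\sS'\subseteq\sS_\p$, and for this we may complete $P_\p$. Then $\sS_\p$ is a product of local rings, indexed by the reductions of the $C_\nu$ modulo $\p$. The numerator and denominator of $C_\nu$ remain coprime modulo $\p$. So each factor is supported in one layer, say with $|\mu|=b$.

The monic denominator $G$ of degree $b$ is characterized by the vanishing of the coefficients of $u^{-1},\dots,u^{-b}$ in $G(u)C(u)$. This is a square linear system over the local factor. By coprimality it is nonsingular modulo $\p$. By Cramer's rule the coefficients of $G$, and then those of the numerator $GC$, lie in $\sS_\p$.
\end{proof}

Now let $\p=(\pi)$ be mixed, with $\pi=m_j'-m_i-n$. Then $P_\p$ is a discrete valuation ring containing $\mathbb Q$. Apply Section~\ref{sec:bumps} to $(\lambda^i,\mu^j)$ with $t_\lambda=0$ and $t_\mu=n$, and write $h(\nu)=h_{i,j,n}(\nu)$ for the number of bumps. A box at position $t$ has content $m_i+t$ in $\lambda^i$, and $m_i+t+\pi$ in $\mu^j$. There are no other coincidences modulo $\p$ between contents on different diagonals.

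\begin{lemma}\label{lem:tri}
For each $\nu$ there is $f_\nu\in\sS_\p$ with $f_\nu(\nu)=\pi^{h(\nu)}$, and with $f_\nu(\kappa)=0$ whenever $\kappa\ne\nu$ and $|\kappa|\le|\nu|$.
\end{lemma}

\begin{proof}
Taking the logarithmic derivative of $C(u)$, we see that $\sS_\p$ contains $\sum_\lambda\phi(c)-\sum_\mu\phi(c)$ for every $\phi\in P_\p[u]$. By the Chinese remainder theorem it contains the functions $\lambda^i(t)-\mu^j(t)$ and $\pi\mu^j(t)$. It also contains the numbers of boxes on each diagonal of the other components.

Call the set of $\kappa$ which have the same other components as $\nu$, and the same function $\lambda^i(t)-\mu^j(t)$, the \emph{class} of $\nu$. By interpolation its indicator function lies in $\sS_\p$. Within a class the flat edges are the same, and $g$ determines $\kappa$. On the class, $\sS_\p$ contains $\pi[e\text{ is up}]$ and $\pi[e\text{ is down}]$ for each non-flat edge $e$.

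Choose $t_0$ as in \eqref{eq:h} for $\nu$. Let $f_\nu$ be the product of the indicator of the class, the functions $\pi[e\text{ is up}]$ for the up edges of $\nu$ left of $t_0$, and the functions $\pi[e\text{ is down}]$ for its down edges right of $t_0$. If $f_\nu(\kappa)\ne0$, then $g_\kappa-g_\nu$ is nondecreasing left of $t_0$, nonincreasing right of $t_0$, and zero far away. So $g_\kappa\ge g_\nu$. Hence $\kappa=\nu$ or $|\kappa|>|\nu|$.
\end{proof}

\begin{lemma}\label{lem:pole}
If $z\in\sZ_\p$ vanishes at all $\kappa$ with $|\kappa|<|\nu|$, then $\pi^{h(\nu)}$ divides $z(\nu)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:res} we may assume that $\nu$ is top. Multiplying $z$ by a lift of $\varepsilon_\nu$ shows that $z(\nu)e_\nu$ is integral. So it suffices to show, by induction on $|\nu|$, that if $a\,e_\nu\in B_{r,s}(P_\p)$ then $\pi^{h(\nu)}$ divides $a$.

Let $h(\nu)>0$, and let $\kappa$ be obtained by removing the box of Lemma~\ref{lem:descent}, of content $c$. By symmetry we may assume that it belongs to $\lambda$. We order the word so that it ends in $\up$. The element $a\,e_\nu(e_\kappa\otimes1)$ is integral, because $e_\nu J=0$ allows us to replace $e_\kappa$ by a lift of $\varepsilon_\kappa$. By \eqref{eq:bubble}, its partial trace is
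\[
a\cdot\operatorname{Res}_{u=c}O_\kappa(u)\cdot e_\kappa .
\]
By \eqref{eq:O} and Lemma~\ref{lem:descent}, the residue has valuation $h(\kappa)-h(\nu)$. The inductive hypothesis for $\kappa$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:mixed}
If $\p$ is mixed, then $\sS_\p=\sZ_\p=\sH_\p$, and $\dim A_\nu=h(\nu)$ for all $\nu$.
\end{proposition}

\begin{proof}
We compare colengths in $P_\p^\Lambda$. Put $\Sigma=\sum_\nu h(\nu)$. By Lemma~\ref{lem:tri}, the colength of $\sS_\p$ is at most $\Sigma$. By Lemma~\ref{lem:pole}, that of $\sZ_\p$ is at least $\Sigma$. All weights of $A_\nu$ equal $-\pi$, so by Proposition~\ref{prop:cells} the colength of $\sH_\p$ is $\sum_\nu\dim A_\nu$. By Lemma~\ref{lem:hom} we have $\dim A_\nu\ge h(\nu)$. Since $\sS_\p\subseteq\sZ_\p\cap\sH_\p$, equality holds throughout.
\end{proof}

From now on $P\to\kk$ is an arbitrary separated homomorphism, with kernel $\p$, and we work over $\kk$. The space $K$ of Lemma~\ref{lem:res} is a module over $Z(B_{r,s}/J)$. It is therefore the direct sum of the spaces $K_\nu=\varepsilon_\nu K$ with $\nu$ top. The following is the key step.

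\begin{lemma}\label{lem:inj}
Let $\kappa$ be obtained from $\nu=(\lambda,\mu)$ by removing a box of content $c$ from $\lambda$. Suppose that no addable box of $\mu$ has content $c$ in $\kk$. Then there is a linear injection $K_\nu\to K_\kappa$. The same holds with the roles of $\lambda$ and $\mu$ exchanged.
\end{lemma}

\begin{proof}
Write the word for $\nu$ as $w\up$, and put $\varepsilon=\varepsilon_\nu(\varepsilon_\kappa\otimes1)$. For $z\in K_\nu$ the element $b=z\varepsilon$ is well defined, since $zJ=0$. It is nonzero if $z$ is nonzero, because $\varepsilon$ generates the block of $\varepsilon_\nu$ as a two-sided ideal. It commutes with $\End(w)\otimes1$, and the last dot $\xi$ satisfies $\xi b=b\xi=cb$. As $\tr$ is a map of $\End(w)$-bimodules, $\tr(b)\in K_\kappa$. Suppose that $\tr(b)=0$. We must show that $b=0$.

We first claim that $\tr(ab)=0$ for all $a\in\End(w\up)$. Only the class of $a\varepsilon$ modulo $J$ matters. Decompose it as $\sum\varepsilon'a\varepsilon$, where $\varepsilon'$ runs over the analogues of $\varepsilon$ for all removable boxes of $\lambda$. Let $c'$ be the content belonging to $\varepsilon'$. Sliding a dot around the closed strand gives
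\[
(c'-c)\tr(\varepsilon'ab)=0 ,
\]
which disposes of the terms with $\varepsilon'\ne\varepsilon$. Since the branching is multiplicity free, $\varepsilon a\varepsilon=(a'\otimes1)\varepsilon$ modulo $J$ for some $a'\in\End(w)$. The remaining term is thus $a'\tr(b)=0$, and the claim follows.

Now bend the last input strand of $b$ upwards:
\[
\tilde b=(b\otimes1_\down)\circ(1_w\otimes\mathrm{cup})\colon\ w\longrightarrow w\up\down .
\]
By adjunction, every morphism $w\up\down\to w$ has the form $(1_w\otimes\mathrm{cap})\circ(a\otimes1_\down)$. Its composite with $\tilde b$ is $\tr(ab)=0$. Morphisms from $w\up\down$ to any other shorter word also kill $\tilde b$, because adding cups is injective on morphism spaces by the basis theorem. Hence $\End(w\up\down)$ acts on $\tilde b$ through its quotient $\cH_r\otimes\cH'_{s+1}$.

The block idempotent $\varepsilon_\mu\in\cH'_s$ fixes $\tilde b$. The dot $\xi'$ on the new strand slides around the cup, so $\xi'\tilde b=c\,\tilde b$. On the other hand,
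\[
\prod_{\text{addable to }\mu}(\xi'-c')\,\varepsilon_\mu=0\qquad\text{in }\cH'_{s+1}.
\]
Indeed, this holds over $F$, hence over $P_\p$, and hence over $\kk$. By hypothesis $c$ differs from all these contents $c'$. Therefore $\tilde b=0$, and so $b=0$.
\end{proof}

\begin{proposition}\label{prop:fibre}
We have $\dim K_\nu\le1$ for all $\nu$. Consequently $\dim Z(B_{r,s}(\kk))\le|\Lambda|$.
\end{proposition}

\begin{proof}
We use induction on $|\nu|$, with $\nu$ top. Suppose first that $h_{i,j,n}(\nu)>0$ for some triple with $m_j'-m_i-n\in\p$. Take the box of Lemma~\ref{lem:descent}. At its position, the other partition has a box, by Lemma~\ref{lem:hom}, but no addable box. By (Sep), no addable box of the other multipartition has the same content in $\kk$. So Lemma~\ref{lem:inj} applies, and we conclude by induction.

Otherwise $h_{i,j,n}(\nu)=0$ for all these triples. The cell $A_\nu$ of $X^\p$ is the direct sum of the cells for the corresponding mixed primes, so it is zero by Proposition~\ref{prop:mixed}. Hence $e_\nu=\theta_\nu\in\sH_\p=\sZ_\p$. The reduction $\bar e$ of $e_\nu$ is a central idempotent which kills $J$ and lifts $\varepsilon_\nu$. Thus $K_\nu$ lies in the center of $\bar eB_{r,s}(\kk)\cong\varepsilon_\nu(B_{r,s}(\kk)/J)$, which is a matrix algebra.

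The last assertion follows from Lemma~\ref{lem:res} by induction.
\end{proof}

\section{The proof of Theorem~\ref{thm:Br}}\label{sec:proofBr}

We follow the same plan. Now $B_n/J$ is the group algebra of the symmetric group, and ``separated'' refers to the assumption on the characteristic. Lemma~\ref{lem:res} holds with the same proof. So does Proposition~\ref{prop:cells}, where $A_\lambda$ is now the space of skew forms $\beta$ of degree zero on $N_\lambda$ with
\begin{equation}\label{eq:beta}
\beta(xv,v')=-\beta(v,xv'),\qquad\beta(yv,v')=\beta(v,yv').
\end{equation}
The mixed primes are the $(\delta-d)$ with $d\in\Z$. At the other primes of height one, the proof of Proposition~\ref{prop:unmixed} applies, with the single factor $Q_{|\lambda|}$ on each layer. Lemma~\ref{lem:inj} also keeps its proof. Because dots change sign around a cup, its hypothesis becomes that no addable box of $\lambda$ has content $-c$. What has to be redone is the analysis at a mixed prime.

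Fix $\p=(\pi)$ with $\pi=(\delta-d)/2$. Apply Section~\ref{sec:bumps} with $\mu=\lambda$ and $t_\lambda=-t_\mu=(d-1)/2$. A box at position $t$ has content $t+\pi$, and $g(t)=\frac12(\omega_\lambda(t)+\omega_\lambda(-t))$ is an even function. Let $\sigma_e=\pm1$ be the slope of $\omega_\lambda$ on the edge $e$. The edge $e$ is down exactly when $(\sigma_e,\sigma_{-e})=(-1,1)$. The edge $0$ exists only for even $d$.

In the bracket word formed by the edges $e>0$, let $\rho$ be the number of matched pairs and $\tau$ the number of unmatched down edges. Then $g$ has $\rho$ pairs of mirror image bumps and $\tau$ nested central bumps. Define
\[
h(\lambda)=\begin{cases}\rho+\lceil\tau/2\rceil&\text{if $d$ is even and }\sigma_0=1,\\ \rho+\lfloor\tau/2\rfloor&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:Brcell}
We have $\dim A_\lambda\ge h(\lambda)$.
\end{lemma}

\begin{proof}
The map attached to a bump in Lemma~\ref{lem:hom} pairs boxes $x^{a'}y^{b'}$ and $x^ay^b$ with a fixed value of $\alpha=a+a'$. This value increases by one with the level. Inserting the sign $(-1)^{a'}$ gives a bilinear form satisfying \eqref{eq:beta}. Each mirror pair of bumps yields a nonzero skew form by antisymmetrization. The form of a central bump is skew exactly when $\alpha$ is odd, so every second central bump contributes.

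It remains to examine the highest central bump. For odd $d$ it pairs the outermost box at position $0$ with itself, so $\alpha$ is even. For even $d$ it pairs the outermost boxes at the positions $\pm\frac12$. These differ by a factor $x$ if $\sigma_0=1$, and by a factor $y$ if $\sigma_0=-1$. So $\alpha$ is odd exactly when $\sigma_0=1$.
\end{proof}

\begin{lemma}\label{lem:Brdescent}
If $h(\lambda)>0$, then $\lambda$ has a removable box, at a position $t$, with the following properties. At position $-t$ the partition $\lambda$ has a box but no addable box. If $\kappa$ is the result of the removal, the scalar in \eqref{eq:naz} has valuation $h(\kappa)-h(\lambda)$.
\end{lemma}

\begin{proof}
The valuation in question is
\[
[t=-\tfrac12]+[t\ne0\text{ and $\kappa$ has a valley at }-t]-[\kappa\text{ has a peak at }-t].
\]
Let $e>0$ be the first down edge. Its left end $e-\frac12$ is interior to a bump, so $\lambda$ has boxes at both positions $\pm(e-\frac12)$. There are four cases.
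\begin{itemize}
\item If $e\ge\frac32$, the proof of Lemma~\ref{lem:descent} provides the box, with $t=\pm(e-\frac12)$. The shapes of $\kappa$ and $\lambda$ at $-t$ agree, and $\sigma_0$ and $\tau$ are unchanged. The valuation and the change of $\rho$ are both $-1$ if $\lambda$ has a peak at $-t$, and both $0$ otherwise.
\item If $e=1$ and $\sigma_0=1$, take $t=\frac12$. The removal changes $\sigma_0$, makes $e$ flat and creates a peak at $-\frac12$. The valuation is $-1$, and $h$ drops by one.
\item If $e=1$ and $\sigma_0=-1$, take $t=-\frac12$. The removal changes $\sigma_0$, makes $e$ flat and creates a peak at $\frac12$. The valuation is $1-1=0$, and $h$ is unchanged.
\item If $e=\frac12$, take $t=0$. The removal turns $e$ into an up edge. The valuation is $0$, and $h$ is unchanged.
\end{itemize}
In every case the slopes show that $\lambda$ has no valley at $-t$.
\end{proof}

With this lemma in place of Lemma~\ref{lem:descent}, the proof of Lemma~\ref{lem:pole} goes through. Together with Lemma~\ref{lem:Brcell}, this shows that both $\sZ_\p$ and $\sH_\p$ have colength at least $\sum_\lambda h(\lambda)$ in $P_\p^\Lambda$. We now construct enough elements in their intersection.

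The algebra $\sS_\p$ contains $\sum_\lambda\phi(c)$ for all odd polynomials $\phi$. Hence it contains the functions $\lambda(t)-\lambda(-t)$ and $\pi(\lambda(t)+\lambda(-t))$. A \emph{class} is now a fibre of the family of functions $\lambda(t)-\lambda(-t)$, and its indicator lies in $\sS_\p$. Within a class, the flat edges and $\sigma_0$ are fixed, and $\lambda$ is determined by the finite set $D$ of its down edges $e>0$. On the class, $\sS_\p$ contains each function $\pi[e\in D]$.

Turning an edge $e$ from up to down adds one box at each of the $2e$ positions $t$ with $|t|<e$. For odd $d$, the sign $\chi=(-1)^{|D|}$ is therefore constant on a class, since $|\lambda|\equiv n\pmod 2$. For even $d$ we need one more element, which plays the role of the Pfaffian in the center of $U(\mathfrak{so}_{2k})$.

\begin{lemma}\label{lem:pf}
Let $d$ be even. On each class, both $\sZ_\p$ and $\sH_\p$ contain $\chi$ if $\sigma_0=-1$, and contain $\pi\chi$ if $\sigma_0=1$.
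\end{lemma}

\begin{proof}
We begin with $\sH_\p$. A class corresponds to an open and closed part of $Y_n^\p$, and on it $\chi$ equals $(-1)^{\lambda(-1/2)}$ up to a constant sign. Use subscripts for degrees. The map
\[
\iota\colon R_{1/2}\oplus E_{1/2}\to R_{-1/2}\oplus E_{1/2},\qquad(v,\phi)\mapsto(yv,\phi),
\]
is injective. Its target is a hyperbolic quadratic space, since $E_{1/2}$ is dual to $R_{-1/2}$. The form pulls back to $\langle y\,\cdot,\cdot\rangle$, so $L'=\iota(L_{1/2})$ is isotropic. All these $L'$ lie in a fixed finite dimensional nondegenerate subquotient. At the fixed point $\lambda$, with $I=I_\lambda$, we have
\[
L'=yI_{1/2}\oplus(I_{-1/2})^\perp .
\]
The space $I_{-1/2}/yI_{1/2}$ has dimension $(1+\sigma_0)/2$.

If $\sigma_0=-1$, then $L'$ is Lagrangian. Its family is locally constant, and at $\lambda$ it is given by the parity of $\lambda(-\frac12)$. Hence $\chi\in\sH_\p$.

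If $\sigma_0=1$, then $L'$ lies in a unique Lagrangian $L''$ of the same family as $R_{-1/2}$. Let the torus act on the target of $\iota$ with weights $\frac12+\pi$ and $\frac12-\pi$ on the two summands. Then $\iota$ is equivariant, and $L''/L'$ is an equivariant line bundle. Its weight at $\lambda$ is $\frac12+(-1)^{\lambda(-1/2)}\pi$. Hence $\pi\chi\in\sH_\p$.

We turn to $\sZ_\p$. For large integers $\delta=N$, identify $B_n(N)$ with $\End_{O(N)}((\C^N)^{\otimes n})$, and set
\[
\Theta_n=\int_{S^{N-1}}(1-2vv^{\mathsf T})^{\otimes n}\,dv ,
\]
where $dv$ is the invariant probability measure. This element is central. The integral of $v^{\otimes2k}$ is the sum of all pairings divided by $N(N+2)\cdots(N+2k-2)$. So $\Theta_n$ is the specialization of a central element of $B_n(F)$ whose denominator divides $\delta(\delta+2)\cdots(\delta+2n-2)$.

Let $G=(1-2vv^{\mathsf T})^{\otimes(n-1)}$, and let $\mathbf e_a$ be the standard basis of $\C^N$. The rotation $\Omega_a=\mathbf e_av^{\mathsf T}-v\mathbf e_a^{\mathsf T}$ anticommutes with the reflection in $v$. Hence the derivative of $G$ along the tangent vector $\mathbf e_a-v_av$ is $\partial_aG=-2G\Omega_a$, where $\Omega_a$ acts as a derivation. It follows that
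\[
(G\otimes vv^{\mathsf T})(2\xi_n+1-N)=2\sum_aG\Omega_a\otimes v\mathbf e_a^{\mathsf T}=-\sum_a\partial_aG\otimes v\mathbf e_a^{\mathsf T}.
\]
Integrate by parts on the sphere, using $\int\partial_a\Phi=(N-1)\int v_a\Phi$. This gives $\int(G\otimes vv^{\mathsf T})(2\xi_n+1)=\Theta_{n-1}\otimes1$, or equivalently
\[
\Theta_n(\xi_n+\tfrac12)=(\Theta_{n-1}\otimes1)(\xi_n-\tfrac12).
\]
By the branching rule,
\[
\Theta_n(\lambda)=\prod_\lambda\frac{c-\frac12}{c+\frac12}=\prod_e(e+\pi)^{(\sigma_e-\sigma_e^\varnothing)/2},
\]
where $\sigma_e^\varnothing$ denotes the slopes for the empty partition.

Put $\Theta=\Theta_n$ if $d>0$, and $\Theta=\pi\Theta_n$ if $d\le0$. Then $\Theta\in\sZ_\p$, and $\Theta(\lambda)$ has valuation $(1+\sigma_0)/2$. On a class, $\Theta$ is a constant multiple of
\[
\chi\prod_{e>0}\Bigl(1-\frac{2\pi[e\in D]}{e+\pi}\Bigr).
\]
The product is invertible in the factor of $\sS_\p$ belonging to the class. The claim follows.
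\end{proof}

\begin{proposition}\label{prop:Brmixed}
For mixed $\p$ we have $\sZ_\p=\sH_\p$, and $\dim A_\lambda=h(\lambda)$ for all $\lambda$.
\end{proposition}

\begin{proof}
We first arrange that $|D|$ has constant parity on each class. For odd $d$ this already holds. If $d$ is even and $\sigma_0=-1$, we split the class in two according to $\chi$. If $d$ is even and $\sigma_0=1$, we add the edge $0$ to the bracket word, and declare it down exactly when $\chi=-1$.

Let $e_1<e_2<\cdots$ be the letters of the resulting word, and put $z_k=[e_k\text{ is down}]$. By Lemma~\ref{lem:pf}, the indicator of the class lies in $\sZ_\p\cap\sH_\p$, and so do its products with all $\pi z_k$. In every case $h=\rho+\lfloor\tau/2\rfloor$, when $\rho$ and $\tau$ are computed from the new word.

Fix $\lambda$. Let $e_q$ be its last unmatched down edge, with $q=0$ if there is none. Then $q=2\rho_1+\tau$, where $\rho_1$ is the number of matched pairs among the first $q$ letters. There are $\rho-\rho_1$ down edges beyond $e_q$.

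On the vectors of a given parity in $\{0,1\}^q$, the characters attached to complementary subsets agree up to sign. So every function on these vectors is a rational polynomial of degree at most $\lfloor q/2\rfloor$. Let $\phi$ be such a polynomial which represents the delta function at $(z_1(\lambda),\dots,z_q(\lambda))$. Define
\[
f_\lambda=\pi^{\lfloor q/2\rfloor}\,\phi(z_1,\dots,z_q)\prod_{k>q,\ z_k(\lambda)=1}\pi z_k
\]
on the class of $\lambda$, and extend it by zero. Then $f_\lambda\in\sZ_\p\cap\sH_\p$ and $f_\lambda(\lambda)=\pi^{h(\lambda)}$.

Suppose $f_\lambda(\kappa)\ne0$ with $\kappa\ne\lambda$. Then $\kappa$ has all the down edges of $\lambda$ beyond $e_q$. It has at least one more, since otherwise parity and the choice of $\phi$ would force $\kappa=\lambda$. Hence $\sum_k2^kz_k(\kappa)>\sum_k2^kz_k(\lambda)$. The family $(f_\lambda)$ is therefore triangular, and $\sZ_\p\cap\sH_\p$ has colength at most $\sum_\lambda h(\lambda)$. Comparison with the lower bounds obtained above finishes the proof.
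\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Br}]
We have shown that $\sZ_\q=\bar\sH_\q$ for all primes of height one. As in Theorem~\ref{thm:main}, this gives the first assertion, and also $\sZ_\p=\sH_\p$ for separated $\p$.

It remains to bound the center over $\kk$. Suppose $h(\lambda)>0$ for some $d$ with $\delta-d\in\p$. Then Lemma~\ref{lem:Brdescent} and (Sep) verify the hypothesis of Lemma~\ref{lem:inj}. Otherwise $A_\lambda=0$ by Proposition~\ref{prop:Brmixed}. So the proof of Proposition~\ref{prop:fibre} gives $\dim Z(B_n(\delta))\le|\Lambda|$. Hence the center commutes with specialization, and
\[
Z(B_n(\delta))=\sH_\p\otimes\kk\cong H^*(Y_n^\delta;\kk).\qedhere
\]
\end{proof}

\end{document}
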